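\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cl}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[Minimal genus problem for blow-ups]{Minimal genus problem for blow-ups of ruled surfaces and of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a ruled surface over a curve of genus at least $14$, blown up at any number of points, we determine the minimal genus of every homology class of non-negative square. We do the same for all blow-ups of $\CP$, for classes whose multiplicities are small compared with the degree. In both cases the adjunction bound is attained. The surfaces are built by circle sums of braided cables.
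\end{abstract}
\maketitle

\section{introduction}

\subsection{Minimal genus and symplectic genus}
For a smooth closed oriented $4$-manifold $M$ and a class $A\in H_{2}(M)$, let $G(A)$ be the least genus of a connected smoothly embedded surface in the class $A$. When $M$ is symplectic, the adjunction inequalities give a lower bound $\eta(A)$ for $G(A)$. Bang-He Li and Tian-Jun Li~\cite{ll2} named it the symplectic genus, and speculated that $G(A)=\eta(A)$ for most classes of positive square when $b^{+}=1$. The basic test is the following problem: does the equality hold for the classes of non-negative square in a rational or ruled surface, apart from multiples of spheres of square zero?

The answer is affirmative for $\CP$ by P. B. Kronheimer and T. S. Mrowka~\cite{km}, for $S^{2}$-bundles over surfaces by Li and Li~\cite{ll1}, and for $\CP\#n\CPb$ with $n\leq 9$ by Bang-He Li~\cite{l}. The last paper also treats reduced classes whose multiplicities after the ninth are at most $2$. For any number of blow-ups, Li and Li~\cite{ll2} proved the equality for large multiples of a class of positive square, and for classes of positive square with $A\cdot A\geq\eta(A)-1$. This inequality says that the moduli space of pseudoholomorphic curves has non-negative expected dimension, and it fails for infinitely many classes near the light cone. For blow-ups of irrational ruled surfaces, Zhao and Gao settled certain classes with at most four blow-ups, and Li and Li~\cite{ll3} settled two further families. We refer to J. G. Dorfmeister and Tian-Jun Li~\cite[Section 3]{dl} for precise statements.

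The tool of~\cite{ll3} is the circle sum, which joins two surfaces without changing the total Euler characteristic. R. Nakashima~\cite{n} found the whole minimal genus function of $\Sigma_{g}\times T^{2}$ by putting a class in a normal form and then joining parallel copies of standard surfaces by circle sums. We follow this plan, but we let the parallel copies carry a braid. A single circle sum can then move an unlimited amount of twisting from one group of sheets to another.

\subsection{Main results}
Let $M_{g,n}=(\Sigma_{g}\times S^{2})\#n\CPb$. Every non-minimal ruled surface over $\Sigma_{g}$ is diffeomorphic to some $M_{g,n}$. We write $S$, $F$ and $E_{i}$ for the classes of $\Sigma_{g}\times\{*\}$, of $\{*\}\times S^{2}$ and of the exceptional spheres. For $g,n\geq 1$, every class of non-negative square is carried by a diffeomorphism to a class of the form
\begin{equation}\label{eq:red}
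A=mS+dF-\sum_{i=1}^{n}b_{i}E_{i},\qquad m\geq b_{1}\geq\dots\geq b_{n}\geq 0
\end{equation}
(see Theorem \ref{thm:ll}). So the next theorem gives $G$ on all classes of non-negative square.

\begin{theorem}\label{thm:ruled}
Let $g\geq 14$ and $n\geq 1$, and let $A\in H_{2}(M_{g,n})$ be as in \eqref{eq:red} with $A\cdot A\geq 0$. Then
\[
G(A)=\begin{cases}
0 & (m=0),\\
\displaystyle mg+(m-1)(d-1)-\sum_{i=1}^{n}\binom{b_{i}}{2} & (m>0).
\end{cases}
\]
In particular, $G(A)=\eta(A)$ unless $A$ is a multiple of $F$.
\end{theorem}

Our second theorem concerns rational surfaces. It can be viewed as a counterpart, for the minimal genus, of P. Biran's stability theorem for symplectic packings~\cite{bi}.

\begin{theorem}\label{thm:plane}
Let $n\geq 1$ and let $A=aH-\sum b_{i}E_{i}\in H_{2}(\CP\#n\CPb)$, where $H$ is the class of a line. If $A\cdot A\geq 0$ and $|a|>2^{11}\max_{i}|b_{i}|$, then
\[
G(A)=\eta(A)=\binom{|a|-1}{2}-\sum_{i=1}^{n}\binom{|b_{i}|}{2}.
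\]
\end{theorem}

The constants $14$ and $2^{11}$ do not depend on $n$, and we have not tried to optimize them. We do not solve the problem completely for $g\leq 13$, or for rational classes with a large multiplicity. Section \ref{sec:cor} gives what the method yields there. For instance, when $g\geq 2$ the formula of Theorem \ref{thm:ruled} holds for $16A$, whatever the class $A$ of non-negative square.

\subsection{Notations}
Surfaces are oriented and homology has integer coefficients. We use the inclusions $B_{1}\subset B_{2}\subset\cdots$ of braid groups given by the Artin generators $\sigma_{i}$. Let $\Delta_{h}\in B_{h}$ be the positive half twist, and put
\[
J_{a}=\sigma_{a-1}\cdots\sigma_{1}\sigma_{1}\cdots\sigma_{a-1},\qquad T_{b}=\Delta_{b}^{2}=J_{1}J_{2}\cdots J_{b},\qquad J_{1}=T_{0}=1.
\]
The full twist $T_{b}$ is central in $B_{b}$, and $J_{a}$ commutes with $B_{a-1}$. When we work in $B_{h}$, we write $\bar{x}=\Delta_{h}x\Delta_{h}^{-1}$, so that $\bar{\sigma}_{i}=\sigma_{h-i}$. The conjugacy class of $x$ in $B_{h}$ is $\cl{x}{h}$, and a \emph{band} is a conjugate of $\sigma_{1}$. Products and powers of subsets of a group are taken elementwise.

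\section{preliminaries}

\subsection{Reduced classes and the adjunction inequality}
A class in $M_{g,n}$ with $g\geq 1$ is \emph{reduced} if it has the form \eqref{eq:red}. A class $aH-\sum b_{i}E_{i}$ is \emph{reduced} if $b_{1}\geq\dots\geq b_{n}\geq 0$ and $a\geq b_{1}+b_{2}+b_{3}$. Let $K$ be the standard canonical class, that is $-2S+(2g-2)F+\sum E_{i}$ or $-3H+\sum E_{i}$. All our lower bounds come from the following result.

\begin{theorem}[Li--Li~{\cite[Lemmas 3.2 and 3.4]{ll2}}]\label{thm:ll}
In a non-minimal rational or irrational ruled surface, every class of non-negative square is equivalent to a reduced class under an orientation preserving diffeomorphism. The function $\eta$ is invariant under such diffeomorphisms, and a reduced class $A$ of non-negative square satisfies
\[
G(A)\geq\eta(A)=1+\tfrac{1}{2}(A\cdot A+K\cdot A).
\]
\end{theorem}

The right-hand side is the number in Theorem \ref{thm:ruled} for $m>0$, and the number in Theorem \ref{thm:plane}. It remains to construct surfaces of this genus.

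\subsection{Braided surfaces}
We use the following conjugation invariant subsets of $B_{h}$.
\begin{itemize}
\item $\cP_{h}=\cl{J_{h}}{h}$. We call a factor $\cP_{h}$ in a product a \emph{pole of height} $h$.
\item $\cC_{h}$ is the set of commutators $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$ with $\alpha,\beta\in B_{h}$. The subset $\cC_{h}^{*}$ consists of those for which $\beta$ can be chosen to induce an $h$-cycle. Both sets contain $1$.
\item $\cN_{h}$ is the set of products, possibly empty, of inverses of bands. The subset $\cN_{h}^{*}$ consists of those products in which the transpositions of the bands generate a transitive group.
\end{itemize}

\begin{definition}
Let $g,m\geq 1$, $d\geq 0$ and $0\leq b_{i}\leq m$. The data $(g;m,d;b_{1},\dots,b_{n})$ are \emph{solvable} if the set $\cP_{m}^{d}\prod_{i}\cl{T_{b_{i}}^{-1}}{m}\,\cN_{m}$ meets $\cC_{m}^{g-1}\cC_{m}^{*}$.
\end{definition}

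The passage from braids to surfaces is standard; compare~\cite{r,bh}.

\begin{lemma}\label{lem:surface}
\begin{enumerate}
\item If $(g;m,d;b_{1},\dots,b_{n})$ is solvable, then $A=mS+dF-\sum b_{i}E_{i}$ is represented by a connected embedded surface of genus $1+\frac{1}{2}(A\cdot A+K\cdot A)$.
\item The same conclusion holds for $A=aH-\sum b_{i}E_{i}$ if $1\in T_{a}\prod_{i}\cl{T_{b_{i}}^{-1}}{a}\,\cN_{a}^{*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have a relation in $B_{m}$ which writes $1$ as a product of $g$ commutators, some number $N$ of bands, conjugates of the $T_{b_{i}}$, and $d$ conjugates of $J_{m}^{-1}$. Remove from $\Sigma_{g}$ one disk for each factor other than the commutators. The relation defines a homomorphism from the fundamental group of the remaining surface to $B_{m}$. Realize it by a smooth map to the space of $m$-point subsets of $\mathbb{C}$, and take the graph.

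Over a disk $\{|x|\leq 1\}$, the three kinds of factors are the monodromies of
\[
y^{2}=x,\qquad y^{b_{i}}=x^{b_{i}},\qquad xy=1,
\]
each completed to $m$ sheets by disjoint constant sheets. (The second curve is omitted if $b_{i}=0$.) After a homotopy near the boundary, we can therefore fill in the graph by these curves in $\Sigma_{g}\times(\mathbb{C}\cup\{\infty\})$. Blow up the origin in each of the $n$ models of the second kind, and let $\Sigma$ be the proper transform.

The surface $\Sigma$ is embedded. It meets a fiber $m$ times, the section at infinity $d$ times and $E_{i}$ exactly $b_{i}$ times, always positively. Hence it represents $A$. It is connected because the monodromy contains an $m$-cycle. Exponent sums give $N=2d(m-1)-\sum b_{i}(b_{i}-1)$, and so
\[
-\chi(\Sigma)=m(2g-2)+N=A\cdot A+K\cdot A.
\]

(2) Now $T_{a}$ is a product of conjugates of the $T_{b_{i}}$ and of $N=a(a-1)-\sum b_{i}(b_{i}-1)$ bands. Make the same construction over a disk in the $x$-axis of $\mathbb{C}^{2}\subset\CP$. Outside the disk, continue the surface by the $a$ lines $y^{a}=x^{a}$, whose monodromy is $T_{a}$. The proper transform represents $A$, is connected by transitivity, and has $-\chi=N-2a=A\cdot A+K\cdot A$.
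\end{proof}

\subsection{Circle sum operations}
Two parallel copies of $\Sigma_{g}$ have trivial monodromy in $B_{2}$. Their circle sum along a non-separating curve is a connected double cover, and is obtained by changing one commutator from $[1,1]$ to $[1,\Delta_{2}]$. The next lemma is this operation for two cables of $k$ sheets each. The computation is a form of the displacement trick for commutators; see~\cite{bip}.

\begin{lemma}\label{lem:circle}
Let $g\geq 1$ and $u,v\in B_{k}$, and form $\bar{v}$ in $B_{2k}$. If $uv\in\cC_{k}^{2g-1}$, then $u\bar{v}\in\cC_{2k}^{g}$. If $uv\in\cC_{k}^{2g-2}\cC_{k}^{*}$, then $u\bar{v}\in\cC_{2k}^{g-1}\cC_{2k}^{*}$.
\end{lemma}

\begin{proof}
The subgroups $B_{k}$ and $\bar{B}_{k}$ commute, and conjugation by $\Delta_{2k}$ exchanges them. If $uv=[\alpha,\beta]$, put $\gamma=u^{-1}\alpha$. Then
\[
[\alpha\bar{\gamma},\Delta_{2k}\beta]=\alpha\gamma^{-1}\cdot\overline{\gamma\beta\alpha^{-1}\beta^{-1}}=u\bar{v}.
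\]
If $\beta$ induces a $k$-cycle, then $\Delta_{2k}\beta$ induces a $2k$-cycle. This settles $g=1$.

In general write $uv=y[\alpha,\beta]x$ with $x,y\in\cC_{k}^{g-1}$. Then $u\bar{v}=yc\bar{x}$, where the case $g=1$ applies to $c=(y^{-1}u)\overline{(vx^{-1})}$. This element is conjugate to $\bar{x}yc$, and $\bar{x}y\in\cC_{2k}^{g-1}$ because $B_{k}$ and $\bar{B}_{k}$ commute.
\end{proof}

With $v=1$ we obtain $\cC_{2k}^{2\kappa+1}\supset\cC_{2k}^{\kappa}\cC_{k}^{2\kappa+1}$ for every $\kappa\geq 0$. By induction,
\begin{equation}\label{eq:supply}
\cC_{2^{t}}^{2\kappa+1}\supset\cC_{2^{t}}^{\kappa}\,\cC_{2^{t-1}}^{\kappa}\cdots\cC_{2}^{\kappa}.
\end{equation}
Thus a fixed number of handles supplies $\kappa$ commutators at every dyadic scale.

\subsection{Splitting braids}
Fix an ambient group $B_{m}$, containing all the groups under discussion, and put $\cN=\cN_{m}$. A subset is \emph{basic} if it is a conjugation invariant subset of $B_{h}$ for some $h\leq m$. Any two basic sets commute as sets, since one of them is normalized by the other. The singletons $T_{b}^{\pm1}$ are basic, and $J_{a}=T_{a}T_{a-1}^{-1}$. So the order of the factors is irrelevant in all products of such sets. We write
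\[
\cX\succeq\cY\quad\text{if}\quad\cY\subset\cX\cN.
\]
This relation is transitive and compatible with products. If $y$ arises from a word $x$ by deleting positive letters, then $y\in x\cN$. We shall often cut a braid in two by deleting one generator, as in S. Baader's scissor moves on torus links~\cite{ba}.

\begin{definition}
Let $\cX\subset B_{h}$ be conjugation invariant, and let $\cU,\cV\subset B_{h}$ be products of basic sets. We say that $\cX$ \emph{splits} into $(\cU,\cV)$ in $B_{h}$ if $\cU\overline{\cV}\subset\cX\cN$.
\end{definition}

\begin{lemma}\label{lem:bulk}
If $\cX_{i}$ splits into $(\cU_{i},\cV_{i})$ in $B_{h}$ for $1\leq i\leq r$, then $\prod\cX_{i}$ splits into $(\prod\cU_{i},\prod\cV_{i})$, and
\[
\cC_{h}\prod\cX_{i}\succeq\prod\cU_{i}\cV_{i}.
\]
\end{lemma}

\begin{proof}
Let $u=u_{1}\cdots u_{r}$ and $v=v_{r}\cdots v_{1}$ with $u_{i}\in\cU_{i}$ and $v_{i}\in\cV_{i}$. Write $u\bar{v}=u_{1}w\bar{v}_{1}=(u_{1}wu_{1}^{-1})(u_{1}\bar{v}_{1})$. Induction on $r$ shows that $u\bar{v}\in\cN\prod\cX_{i}$. Finally $uv=u\bar{v}\,[\Delta_{h},v^{-1}]$.
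\end{proof}

Only one commutator is used, however large $r$ is. This is why our constants do not depend on the number of blow-ups.

\begin{lemma}\label{lem:split}
Let $h=p+z$ with $p,z\geq 1$. In $B_{h}$,
\begin{enumerate}
\item $\cP_{h}$ splits into $(J_{a},J_{h+1-a})$ for $1\leq a\leq h$;
\item $\cP_{h}^{b-c}$ splits into $(T_{b}T_{c}^{-1},T_{h-c}T_{h-b}^{-1})$ for $0\leq c\leq b\leq h$;
\item $\cP_{h}$ splits into $(\cP_{p},\cP_{z})$;
\item $T_{h}$ splits into $(T_{p},T_{z}\cP_{z}^{p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $J_{h}=\sigma_{h-1}\cdots\sigma_{a}J_{a}\sigma_{a}\cdots\sigma_{h-1}$, and a cyclic permutation of this word is $J_{a}\bar{J}_{h+1-a}$. This proves (1), and (2) follows from Lemma \ref{lem:bulk}.

For (3), delete both letters $\sigma_{p}$ from $J_{p+1}\bar{J}_{z}\in\cP_{h}$ to obtain $J_{p}\bar{J}_{z}$, and conjugate by $B_{p}\bar{B}_{z}$.

For (4), write $\tilde{x}=\Delta_{p}x\Delta_{p}^{-1}$ for $x\in B_{p}$. If $1\leq c\leq p$, deleting both letters $\sigma_{p}$ from $\bar{J}_{z+c}$ gives $\tilde{J}_{c}\bar{J}_{z}$. Since $\bar{J}_{z+c}$ commutes with $\bar{B}_{z}$, we get $\tilde{J}_{c}\overline{\cP_{z}}\subset\bar{J}_{z+c}\cN$. Multiplying over $y<c\leq p$ yields
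\begin{equation}\label{eq:shift}
T_{p}\tilde{T}_{y}^{-1}\,\overline{\cP_{z}^{p-y}}\subset T_{h}\bar{T}_{z+y}^{-1}\,\cN\qquad(0\leq y\leq p).
\end{equation}
The case $y=0$ gives (4).
\end{proof}

For $0\leq q<h$ put $\cR_{h,q}=\cl{J_{q+1}}{h}$. These sets will record remainders. As a set, $\cR_{h,h-1}=\cP_{h}$.

\begin{lemma}\label{lem:regroup}
Let $k\leq h\leq m$, $0\leq q<m$, $t\geq 1$ and $0\leq p_{1},\dots,p_{t}<k$.
\begin{enumerate}
\item If $\sum p_{i}\leq q$, then $\cR_{m,q}\,\cC_{m}^{t-1}\succeq\prod\cR_{k,p_{i}}$.
\item If $\sum p_{i}\leq q+h-1$, then $\cR_{m,q}\,\cP_{h}\,\cC_{m}^{t-1}\succeq\prod\cR_{k,p_{i}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p+p'<l$. The proof of Lemma \ref{lem:split}(1) gives $x\in\cR_{l,p}$ and $y\in\cR_{l,p'}$ with $xy\in\cR_{l,p+p'}$. Every element of $\cR_{l,p}\cR_{l,p'}$ is conjugate to some $xcyc^{-1}=xy[y^{-1},c]$. Therefore
\[
\cR_{l,p+p'}\subset\cR_{l,p}\cR_{l,p'}\subset\cR_{l,p+p'}\,\cC_{l}.
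\]
Also $\cR_{l,p}\succeq\cR_{l,p-1}$, by deleting two letters. Since $\cR_{k,p_{i}}\subset\cR_{m,p_{i}}$, this proves (1).

For (2), use the first inclusion with $l=k$ to break one $p_{i}$ into two non-negative parts. This can be done so that the resulting $t+1$ numbers fall into two non-empty groups, with sums at most $q$ and at most $h-1$. Apply (1) to $\cR_{m,q}$ and to $\cR_{h,h-1}$.
\end{proof}

\section{the proofs of the main theorems}

\subsection{Halving the number of strands}
We attach an additive \emph{value} $v$ to formal products by
\[
v(\cP_{h})=h,\quad v(\cR_{h,q})=q,\quad v(J_{a})=a-\tfrac{1}{2},\quad v(T_{b}^{\pm1})=\pm\tfrac{1}{2}b^{2},\quad v(\cl{T_{b}^{-1}}{h})=-\tfrac{1}{2}b^{2}.
\]
The poles and twists that occur in Lemma \ref{lem:surface} have total value $\frac{1}{2}A\cdot A$. All the splittings of Lemma \ref{lem:split} preserve the value.

\begin{definition}
A \emph{state of width} $m\geq 2$ is a formal product
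\[
\cS=\cP_{m}^{\ell}\,\cP_{m-1}^{s}\,\cR_{m,q}\prod_{i}T_{b_{i}}^{-1}\qquad(0\leq q<m,\quad 0\leq b_{i}\leq m)
\]
such that $\ell\geq\lfloor fm/2\rfloor$, where $f$ is the number of indices with $b_{i}=m$.
\end{definition}

A state remains a state when we multiply it by $\cP_{m}$, by $\cP_{m-1}$, or by $T_{b}^{-1}$ with $b<m$. A state of width $2$ is the single element $\sigma_{1}^{2(\ell+q-f)}$ with $\ell\geq f$, so it satisfies $\cS\succeq 1$.

\begin{lemma}\label{lem:half}
Let $\cS$ be a state of width $m\geq 3$ with $v(\cS)\geq 0$. There is a state $\cS'$ of width $\lceil m/2\rceil$ such that $\cS\,\cC_{m}^{5}\succeq\cS'$ and $v(\cS')\geq v(\cS)$.
\end{lemma}

\begin{proof}
Put $k=\lceil m/2\rceil$ and $z=\lfloor m/2\rfloor$. We call the indices in $T_{b}=J_{1}\cdots J_{b}$ the \emph{rows} of $b$, and we call $b$ \emph{large} if $b\geq k$. For $h\in\{m-1,m\}$, an \emph{$h$-pair} is a pair of rows with sum $h+1$. It has value $h$, and it will be cancelled by one pole of height $h$.

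If $b\leq h$ is large, the map $a\mapsto h+1-a$ groups the rows in $(h-b,b]$ into $h$-pairs. The only exception is that for odd $h$ the \emph{middle row} $k$ has no partner. Two middle rows form an $h$-pair. We call this \emph{folding $b$ at $h$}. The rows that remain are those of $h-b$.

\emph{Step 1: choosing the pairs.} Fold the large $b_{i}<m$ at $m-1$, one after another. Form the pairs of each $b_{i}$ from the outside inward. If $m-1$ is odd, pair two middle rows after every second completed fold. Stop if pair number $s+1$ is about to be formed.

\begin{itemize}
\item[(i)] If we never stop, fold all $b_{i}=m$ at $m$.
\item[(ii)] Suppose that we stop. If the next pair consists of two middle rows, leave both unpaired. Otherwise it belongs to one number $b$, whose unused rows above $m-1-b$ form an interval $[a,m-a]$ with $a<m/2$. Leave the row $a$ unpaired, and match the rows in $[a+1,m-a]$ by $x\mapsto m+1-x$. In either situation, fold all the remaining large $b_{i}$ at $m$.
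\end{itemize}
If $m$ is odd, pair the middle rows as far as possible.

There are at most $\ell$ $m$-pairs. In case (i) their number is $\lfloor fm/2\rfloor$. In case (ii) there are exactly $s$ $(m-1)$-pairs, so $v(\cS)\geq 0$ bounds the total value of the $m$-pairs by $\ell m+q<(\ell+1)m$.

The rows outside the pairs are those of certain numbers $b_{i}'\leq k$, together with $r\leq 2$ unpaired rows $a_{j}\leq k$. If $m$ is odd, at most one $a_{j}$ equals $k$. Hence $\rho=\sum(a_{j}-1)$ is at most $m-2$. Note also that $b_{i}'=k$ is possible only in case (ii) with $m$ even. Reserve one pole of height $h$ for each $h$-pair, and let $L$ be the total height of the other poles. Then
\begin{equation}\label{eq:value}
v(\cS)=L+q-\rho-\frac{r}{2}-\frac{1}{2}\sum b_{i}'^{\,2}.
\end{equation}

\emph{Step 2: the unpaired rows.} If $q\geq\rho$, put $q_{1}=q-\rho$. If $q<\rho$, then $L>0$ by \eqref{eq:value}. In that case we \emph{borrow} an unreserved pole, of height $h$, and put $q_{1}=q+h-\rho\geq 1$. In both cases $0\leq q_{1}<m$.

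Apply Lemma \ref{lem:regroup} to $\cR_{m,q}$ and to the borrowed pole, if there is one. The permitted sum of the $p_{i}$ is $\rho+q_{1}$ without borrowing, and $\rho+q_{1}-1$ with borrowing. For the $p_{i}$ we take the numbers $a_{j}-1$, together with the following.
\begin{itemize}
\item If $q_{1}\geq z$, take $z-1$ and $q'=q_{1}-z$.
\item If $q_{1}<z$ and nothing was borrowed, take $q'=q_{1}$.
\item If $q_{1}<z$ and a pole was borrowed, take $q'=q_{1}-1$.
\end{itemize}
All these numbers are less than $k$, and there are at most four of them. So at most three commutators produce $\cR_{k,q'}\prod J_{a_{j}}$, and in the first case also a pole $\cP_{z}\subset\cR_{k,z-1}$. The factors $J_{a_{j}}$ cancel the unpaired rows.

The other new factors have value $q_{1}$ in the first two cases and $q_{1}-1$ in the third. In the third case $\rho>h-z\geq k-1$, which forces $r=2$. So their value is always at least $q_{1}-r/2$.

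\emph{Step 3: the poles.} Split each reserved pole by Lemma \ref{lem:split}(1). Split each pole $\cP_{h}$ that is neither reserved nor borrowed into $(\cP_{h-z},\cP_{z})$. By Lemma \ref{lem:bulk}, this costs one commutator for each of the two heights. All the pairs cancel, and all the new heights are $k$ or $k-1$. We arrive at
\[
\cS'=\cP_{k}^{\ell'}\,\cP_{k-1}^{s'}\,\cR_{k,q'}\prod T_{b_{i}'}^{-1},
\]
and $v(\cS')\geq v(\cS)$ by \eqref{eq:value} and Step 2.

Suppose that $f'>0$ of the $b_{i}'$ equal $k$. Then $m$ is even and all the poles of height $m-1$ were reserved, so $s'=0$. Now $v(\cS')\geq 0$ and $q'<k$ give $\ell'>f'k/2-1$. Hence $\cS'$ is a state.
\end{proof}

\subsection{Proof for ruled surfaces}
Call $(m,d;b_{1},\dots,b_{n})$ \emph{admissible} if $m\geq 1$, $0\leq b_{i}\leq m$ and $2md\geq\sum b_{i}^{2}$.

\begin{lemma}\label{lem:odd}
Admissible data with $m$ odd are solvable for every $g\geq 14$. If $m=1$, they are solvable for every $g\geq 1$.
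\end{lemma}

\begin{proof}
The group $B_{1}$ is trivial, so let $m=2k-1\geq 3$. Start from $\cP_{m}^{d}\prod T_{b_{i}}^{-1}$, which has non-negative value. Fold all the large $b_{i}$ at $m$, and pair the middle rows as far as possible. There are at most $d$ pairs, and fewer than $d$ if a middle row is left over. In the latter case cancel that row by the relation $\cP_{m}\cC_{m}\succeq J_{k}\cP_{k}$ from Lemma \ref{lem:regroup}(1). This raises the value by $\frac{1}{2}$.

Treat the other poles as in Step 3 above, using one commutator. All the remaining twists have fewer than $k$ strands. Thus at most two commutators lead to a state of width $k$ and of non-negative value.

Choose $t$ with $k\leq 2^{t}\leq m$. Apply Lemma \ref{lem:half} until the width is $2$. By \eqref{eq:supply} with $\kappa=5$, all the commutators needed are supplied by $\cC_{2^{t}}^{11}$. Hence
\[
1\in\cP_{m}^{d}\prod T_{b_{i}}^{-1}\,\cC_{m}^{13}\,\cN_{m}.
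\]
Since $\cC_{m}$ is closed under inversion and $1\in\cC_{m}^{*}$, the data are solvable for $g\geq 14$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $g\geq 1$. If all admissible data with $m=k$ are solvable in genus $2g-1$, then all admissible data with $m=2k$ are solvable in genus $g$.
\end{lemma}

\begin{proof}
Given admissible $(2k,d;b_{1},\dots,b_{n})$, put
\[
y_{i}=\max(b_{i}-k,0),\qquad b_{i}'=b_{i}-2y_{i},\qquad d'=d-\sum y_{i}.
\]
Then $0\leq b_{i}'\leq k$ and $4kd'-\sum b_{i}'^{\,2}=4kd-\sum b_{i}^{2}\geq 0$. So $(k,2d';b_{1}',\dots,b_{n}')$ is admissible, and in particular $d'\geq 0$.

If $y_{i}>0$, Lemma \ref{lem:split}(2) gives $T_{k}T_{b_{i}'}^{-1}\bar{T}_{k}^{-1}\in\cP_{2k}^{y_{i}}\bar{T}_{b_{i}}^{-1}\cN_{2k}$. Conjugating by $B_{k}$, we see that $\cP_{2k}^{y_{i}}\cl{T_{b_{i}}^{-1}}{2k}$ splits into $(T_{k}\cl{T_{b_{i}'}^{-1}}{k},T_{k}^{-1})$. If $y_{i}=0$, then $\cl{T_{b_{i}}^{-1}}{2k}$ splits into $(\cl{T_{b_{i}}^{-1}}{k},1)$. The other $d'$ poles split into $(\cP_{k},\cP_{k})$, and $\cN_{2k}$ splits into $(\cN_{k},1)$.

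By the first assertion of Lemma \ref{lem:bulk}, the set $\cX=\cP_{2k}^{d}\prod\cl{T_{b_{i}}^{-1}}{2k}\,\cN_{2k}$ splits into a pair $(\cU,\cV)$ of subsets of $B_{k}$ with
\[
\cU\cV=\cP_{k}^{2d'}\prod\cl{T_{b_{i}'}^{-1}}{k}\,\cN_{k}.
\]
By hypothesis there are $u\in\cU$ and $v\in\cV$ with $uv\in\cC_{k}^{2g-2}\cC_{k}^{*}$. Then $u\bar{v}$ lies in $\cX$, and it lies in $\cC_{2k}^{g-1}\cC_{2k}^{*}$ by Lemma \ref{lem:circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
If $m=0$, then $A=dF$, and tubing parallel fibers gives a sphere. If $m>0$, the data of $A$ are admissible. They are solvable by Lemmas \ref{lem:odd} and \ref{lem:even} and induction on $m$. Now apply Lemma \ref{lem:surface}(1) and Theorem \ref{thm:ll}.
\end{proof}

\subsection{Proof for rational surfaces}
Here we start with the full twist $T_{a}$, and we have neither commutators nor poles. We first produce commutators. Geometrically, we pass to a cable of a plane curve of positive genus.

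\begin{lemma}\label{lem:handles}
Let $h\geq 2$, $p=\lceil h/2\rceil$, $z=\lfloor h/2\rfloor$ and $e\geq 1$.
\begin{enumerate}
\item $T_{h}^{e}\succeq T_{p}^{2e}T_{z}^{2e}\cC_{z}^{e-1}$.
\item We can write $T_{p}^{2e}T_{z}^{2e}=T_{h}^{e}\nu$, where $\nu$ is a product of inverse bands of $B_{h}$ whose transpositions generate a group containing $i\mapsto h+1-i$. If $h$ is even and $e\geq 2$, this group can be made transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Delete the letters $\sigma_{p}$ from
\[
\Delta_{h}=\Delta_{p}\bar{\Delta}_{z}\prod_{i=1}^{z}(\sigma_{p+i-1}\sigma_{p+i-2}\cdots\sigma_{i}).
\]
As $p-1\leq z\leq p$, the last product becomes $\Delta_{p}\bar{\Delta}_{z}$. So $T_{p}\bar{T}_{z}\in\Delta_{h}\cN_{h}$. For $w\in B_{z}$ we have $w\Delta_{h}\bar{w}^{-1}=\Delta_{h}$, and therefore
\[
T_{p}\bar{T}_{z}\,w\bar{w}^{-1}\in\Delta_{h}\cN_{h}.
\]
Let $u,\gamma\in B_{z}$ and $u'=\gamma u^{-1}\gamma^{-1}$. Multiplying the cases $w=u\gamma^{-1}$ and $w=\gamma$ gives
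\begin{equation}\label{eq:conic}
T_{p}^{2}\bar{T}_{z}^{2}\,u\overline{u'}\in T_{h}\cN_{h}.
\end{equation}
The inverse bands coming from the second factor have a product with the same permutation as $\Delta_{h}^{-1}\gamma\bar{\gamma}^{-1}$.

A commutator is the product of an element and a conjugate of its inverse. So any $c\in\cC_{z}^{e-1}$ can be written as $u_{1}\cdots u_{e-1}u_{1}'\cdots u_{e-1}'$ with $u_{i}'=\gamma_{i}u_{i}^{-1}\gamma_{i}^{-1}$. Put $u_{e}=u_{1}'\cdots u_{e-1}'T_{z}^{2e}$ and $\gamma_{e}=1$. In the product of the $e$ elements \eqref{eq:conic}, the barred factors cancel and $T_{p}^{2e}T_{z}^{2e}c$ remains. This proves (1).

For (2), take $u_{i}=1$ for $i<e$. Since $\gamma_{e}=1$, the group contains the permutation of $\Delta_{h}$. If $e\geq 2$, take $\gamma_{1}=\sigma_{1}\cdots\sigma_{z-1}$. The group then also contains the permutation of $\gamma_{1}\bar{\gamma}_{1}^{-1}$, so it is transitive when $h=2z$.
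\end{proof}

The price is a collection of positive full twists, whose value we cannot afford to lose. The next two lemmas absorb them.

\begin{lemma}\label{lem:lantern}
Let $h=p+z$ with $p,z\geq 1$, let $z\leq b_{1},b_{2}\leq h$, and put $u=b_{1}+b_{2}-h-z$. Let $\cX=T_{h}\cl{T_{b_{1}}^{-1}}{h}\cl{T_{b_{2}}^{-1}}{h}$. For $c_{1}+c_{2}\leq p$ put $\cD=\cl{T_{c_{1}}^{-1}\tilde{T}_{c_{2}}^{-1}}{p}$, where the tilde denotes conjugation by $\Delta_{p}$.
\begin{enumerate}
\item If $u\leq 0$ and $c_{i}=b_{i}-z$, then $\cX$ splits into $(T_{p}\cD,\,T_{z}^{-1}\cP_{z}^{|u|})$.
\item If $u\geq 0$ and $c_{i}=h-b_{i}$, then $\cX\cP_{h}^{u}$ splits into $(T_{p}\cD,\,T_{z}^{-1})$.
\end{enumerate}
Both splittings preserve the value, if we put $v(\cD)=-\frac{1}{2}(c_{1}^{2}+c_{2}^{2})$.
\end{lemma}

\begin{proof}
In both cases $c=c_{1}+c_{2}$ equals $p-|u|$. Let $T_{I}$ be the full twist on an interval $I$ of strands. For consecutive intervals $I_{1},I_{2},I_{3}$ of lengths $c_{1},c_{2},c_{3}$, the lantern relation gives
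\begin{equation}\label{eq:lantern}
T_{I_{1}\cup I_{2}}\,T_{I_{1}}^{-1}T_{I_{2}}^{-1}T_{I_{3}}^{-1}\,T_{I_{1}\cup I_{2}\cup I_{3}}^{-1}\in\cl{T_{c_{1}+c_{3}}^{-1}}{h}\cl{T_{c_{2}+c_{3}}^{-1}}{h}.
\end{equation}
The five factors on the left commute.

For (1), take $I_{1}\cup I_{2}=(p-c,p]$ and $I_{3}=(p,h]$. Multiply \eqref{eq:shift}, with $y=c$, by $\tilde{T}_{c}T_{I_{1}}^{-1}T_{I_{2}}^{-1}\bar{T}_{z}^{-1}$. By \eqref{eq:lantern} we get
\[
T_{p}T_{I_{1}}^{-1}T_{I_{2}}^{-1}\,\overline{T_{z}^{-1}\cP_{z}^{|u|}}\subset\cX\cN.
\]

For (2), take $I_{1}\cup I_{2}=[1,c]$ and $I_{3}=(c,h]$. Then \eqref{eq:lantern} says that $\bar{T}_{h-c}^{-1}T_{c}T_{I_{1}}^{-1}T_{I_{2}}^{-1}\in\cX$. Lemma \ref{lem:split}(2) gives $T_{p}T_{c}^{-1}\bar{T}_{z}^{-1}\bar{T}_{h-c}\in\cP_{h}^{u}\cN$. Multiplying the latter element by the former, we get
\[
T_{p}T_{I_{1}}^{-1}T_{I_{2}}^{-1}\bar{T}_{z}^{-1}\in\cX\cP_{h}^{u}\cN.
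\]

In both cases $T_{I_{1}}^{-1}T_{I_{2}}^{-1}\in\cD$, and conjugation by $B_{p}$ gives the splitting. The statement about values follows by expanding the squares.
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $m\geq 3$ and $k=\lceil m/2\rceil$. Let $W$ be a product of $e\geq 14$ full twists, arranged in pairs $T_{h}^{2}$ with $h\in\{m-1,m\}$. Suppose that we are given $m-1$ poles $\cP_{h}$ for each pair $T_{h}^{2}$, and at least $5e$ factors $\cl{T_{b}^{-1}}{m}$ with $k\leq b<m$.

Then there are a product $\cX$ of $W$ and some of the given factors, and a product $\cY$ of factors $\cP_{k}$, $\cP_{k-1}$ and $T_{c}^{-1}$ with $c<k$, such that
\[
\cX\,\cC_{m}^{4}\succeq\cY\qquad\text{and}\qquad v(\cX)=v(\cY)\leq 0.
\]
\end{lemma}

\begin{proof}
Treat the pairs $T_{h}^{2}$ in turn, using at most eight of the numbers $b$ for each. At least $22$ numbers are always unused. So we can choose $b_{1}\geq\dots\geq b_{8}$, all satisfying the same one of the following conditions:
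\[
\text{(a) } b\geq 3h/4,\qquad\text{(b) } k<b<3h/4,\qquad\text{(c) } k=b<3h/4.
\]
Apply Lemma \ref{lem:lantern} to one twist and $b_{1},b_{2}$ with $p=\lceil h/2\rceil$, and to the other twist and $b_{3},b_{4}$ with $p=\lfloor h/2\rfloor$. The two resulting factors $T_{p}T_{z}^{-1}$ cancel. We have $c_{1}+c_{2}\leq p\leq k$. If some $c_{i}$ were equal to $k$, then $h=2k$ and one of the $b_{i}$ would equal $2k\geq m$. Hence all the $c_{i}$ are less than $k$.

In case (a) we have $u\geq 0$ both times, and we use Lemma \ref{lem:lantern}(2). This takes $\sum_{i\leq 4}b_{i}-3h\leq m-1$ poles. The output consists of negative twists, so its value is at most $0$.

In cases (b) and (c) we have $u\leq 0$ both times, and we use Lemma \ref{lem:lantern}(1). In addition we fold $b_{5},\dots,b_{8}$ at $h$. No middle row is left over, and this takes $\sum_{i\geq 5}b_{i}-2h<h$ poles. The value of the output is
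\[
h^{2}-\frac{1}{2}\sum_{i=1}^{4}\left(b_{i}^{2}+(h-b_{i+4})^{2}\right).
\]
This is at most $0$, because $b_{i}+(h-b_{i+4})\geq h$. The numbers $h-b_{i}$ are less than $k$, except in case (c) with $h=2k$. In that case the output is $\cP_{k}^{2k}T_{k}^{-4}$. It has value $0$, and we replace it by $1$, since $\cP_{k}^{k}\succeq T_{k}^{2}$ by Lemma \ref{lem:split}(2).

By Lemma \ref{lem:bulk}, all these splittings together cost one commutator for each value of $h$. Each $\cD$ splits into $(T_{c_{1}}^{-1},T_{c_{2}}^{-1})$ in $B_{p}$, and this costs one commutator for each $p\in\{k-1,k\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Diffeomorphisms change the signs of $H$ and of the $E_{i}$, and permute the $E_{i}$. So we may assume that $A$ is reduced. If all $b_{i}\leq 1$, a smooth plane curve gives the required surface. Assume that $b_{1}\geq 2$, and put $m_{j}=\lceil a/2^{j}\rceil$. Then $b_{1}<m_{11}$, so $m_{11}\geq 3$. By Theorem \ref{thm:ll} and Lemma \ref{lem:surface}(2), it is enough to prove that
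\begin{equation}\label{eq:goal}
1\in T_{a}\prod\cl{T_{b_{i}}^{-1}}{a}\,\cN_{a}^{*}.
\end{equation}

\emph{Step 1: connectedness and commutators.} Put $W_{0}=T_{a}$. For $j<5$, obtain $W_{j+1}$ from $W_{j}$ by replacing every $T_{h}$ with $T_{\lceil h/2\rceil}^{2}T_{\lfloor h/2\rfloor}^{2}$. Then $W_{j}$ consists of $4^{j}$ twists $T_{h}$ with $h\in\{m_{j}-1,m_{j}\}$, and $v(W_{j})\geq a^{2}/2$. The index $m_{j}$ occurs, and for $j\geq 1$ each index occurs an even number of times.

Apply Lemma \ref{lem:handles}(2) to the twists of each index in $W_{0}$, $W_{1}$ and $W_{2}$. Moving a full twist past a band does not change the transposition of the band. Hence $W_{3}=T_{a}\nu$, where the group generated by the transpositions in $\nu$ contains the reversal of $[1,m_{j}]$ for $j=0,1,2$. For $j=1$ or $j=2$, the product $W_{j}$ contains an even index $h\geq m_{j}-1$. So we can arrange that $[1,h]$ lies in one orbit. The reversals carry every strand into this interval. Thus $W_{3}\in T_{a}\cN_{a}^{*}$.

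By Lemma \ref{lem:handles}(1), $W_{3}\succeq W_{4}\,\cC_{m_{4}-1}^{62}\succeq W_{5}\,\cC_{m_{4}-1}^{62}$. Choose $t$ with $m_{5}\leq 2^{t}\leq m_{4}-1$. By \eqref{eq:supply} with $\kappa=9$, we have nine commutators of $B_{m_{j}}$ at our disposal for every $j\geq 5$. To prove \eqref{eq:goal}, it remains to reduce $W_{5}\prod\cl{T_{b_{i}}^{-1}}{a}$ to $1$ by the relation $\succeq$, using these commutators.

\emph{Step 2: scales with few multiplicities.} At stage $j\geq 5$ our product will consist of a state $\cS_{j}$ of width $m_{j}$, a product $W_{j}$ of $e_{j}=2^{j+5}$ twists in pairs $T_{h}^{2}$ with $h\in\{m_{j}-1,m_{j}\}$, and the factors $\cl{T_{b_{i}}^{-1}}{a}$ with $b_{i}<m_{j}$. It will satisfy
\begin{equation}\label{eq:inv}
v(\cS_{j})+v(W_{j})\geq\frac{a^{2}}{2}-\frac{1}{2}\sum_{b_{i}\geq m_{j}}b_{i}^{2}.
\end{equation}
We begin with the empty state $\cS_{5}$. If we reach $m_{j}=2$, we are done: then $\cS_{j}\succeq 1$, $W_{j}\succeq 1$, and the remaining factors are trivial.

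Let $m_{j}\geq 3$, and let $n_{j}$ be the number of indices with $m_{j+1}\leq b_{i}<m_{j}$. Suppose that $n_{l}<5e_{l}$ for all $5\leq l\leq j$. Move the $n_{j}$ factors $T_{b_{i}}^{-1}$ into $\cS_{j}$. We claim that the new state has non-negative value. For $j<11$ it contains no negative twists. For $j\geq 11$, we use $m_{l}\leq 2a/2^{l}$, which gives $e_{l}m_{l}^{2}/2\leq 2^{6-l}a^{2}$. By \eqref{eq:inv} the value is at least
\[
\Bigl(\frac{1}{2}-2^{6-j}-5\sum_{l\geq 11}2^{6-l}\Bigr)a^{2}\geq\Bigl(\frac{1}{2}-\frac{11}{32}\Bigr)a^{2}>0.
\]

Apply Lemma \ref{lem:half} to this state. Next, for each pair $T_{h}^{2}$ in $W_{j}$, put $p=\lceil h/2\rceil$ and $z=\lfloor h/2\rfloor$. Apply Lemma \ref{lem:split}(4) to one twist with $(p,z)$ and to the other with $(z,p)$. The pair becomes $T_{p}^{2}T_{z}^{2}\cP_{z}^{p}\cP_{p}^{z}$, and this costs two commutators in total. The new twists form $W_{j+1}$. We multiply the halved state by the new poles to obtain $\cS_{j+1}$.

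The inequality \eqref{eq:inv} is preserved, and seven commutators have been used. Observe that each pair $T_{h}^{2}$ of $W_{j+1}$ comes with at least $m_{j+1}-1$ new poles of height $h$.

\emph{Step 3: the first scale with many multiplicities.} Suppose that we reach a stage with $m_{j}\geq 3$ and $n_{j}\geq 5e_{j}$. Then $j\geq 11$. Apply Lemma \ref{lem:absorb} to $W_{j}$, to the new poles from the previous stage, and to these $n_{j}$ factors. Remove the poles used in $\cX$ from $\cS_{j}$. We still have a state, because they were added after the halving. Move the unused ones among the $n_{j}$ factors into it, and call the result $\cS$.

By \eqref{eq:inv} and $A\cdot A\geq 0$,
\[
v(\cS)+v(\cY)\geq\frac{1}{2}\sum_{b_{i}<m_{j+1}}b_{i}^{2}.
\]
As $v(\cY)\leq 0$, we have $v(\cS)\geq 0$, and Lemma \ref{lem:half} applies to $\cS$. Multiply the halved state by $\cY$ and by all $T_{b_{i}}^{-1}$ with $b_{i}<m_{j+1}$. We have used nine commutators, and the whole product is now a state of width $m_{j+1}$ with non-negative value. Repeated use of Lemma \ref{lem:half} reduces it to a state of width $2$, and so to $1$. This proves \eqref{eq:goal}.
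\end{proof}

\section{corollaries}\label{sec:cor}

\subsection{Classes with equal multiplicities}

\begin{corollary}
Let $n>2^{22}$. Every non-zero class $A=aH-b(E_{1}+\dots+E_{n})$ of non-negative square in $\CP\#n\CPb$ satisfies
\[
G(A)=\binom{|a|-1}{2}-n\binom{|b|}{2}.
\]
\end{corollary}

\begin{proof}
We have $a\neq 0$ and $a^{2}\geq nb^{2}$, so $|a|>2^{11}|b|$.
\end{proof}

If $n$ is not a square, this includes the infinitely many positive solutions of $a^{2}-nb^{2}=1$. For them $A\cdot A=1$ while $\eta(A)$ tends to infinity, so they lie far outside the range $A\cdot A\geq\eta(A)-1$ of~\cite{ll2}.

\subsection{Ruled surfaces over curves of small genus}

\begin{corollary}
Let $g,n\geq 1$, and let $A$ be as in \eqref{eq:red} with $A\cdot A\geq 0$ and $m=2^{t}m_{0}$, where $m_{0}$ is odd. If $m_{0}=1$ or $2^{t}(g-1)\geq 13$, then $G(A)=\eta(A)$. In particular, if $g\geq 2$, then $G(16A)=\eta(16A)$ for every class $A$ of non-negative square that is not a multiple of $F$.
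\end{corollary}

\begin{proof}
Applying Lemma \ref{lem:even} $t$ times reduces solvability to the case of $m_{0}$ strands and genus $2^{t}(g-1)+1$. This case is covered by Lemma \ref{lem:odd}.
\end{proof}

In the remaining cases we obtain a surface whose genus exceeds $1+\frac{1}{2}(A\cdot A+K\cdot A)$ by an amount independent of $n$, $d$ and the $b_{i}$.

\begin{corollary}
Let $0\leq g\leq 13$, and let $A\in H_{2}(M_{g,n})$ be as in \eqref{eq:red} with $m>0$ and $A\cdot A\geq 0$. Then
\[
G(A)\leq 1+\tfrac{1}{2}(A\cdot A+K\cdot A)+(14-g)m.
\]
\end{corollary}

\begin{proof}
Take the surface constructed in $M_{14,n}$ for the same $m$, $d$ and $b_{i}$, and remove a neighborhood of the section at infinity. After an isotopy, what is left is a surface in $(\Sigma_{14}\times D^{2})\#n\CPb$ bounded by $d$ circles of the form $\{*\}\times\partial D^{2}$. Identify $\Sigma_{14}\times D^{2}$ with a neighborhood of the surface obtained from $\Sigma_{g}\times\{*\}\subset\Sigma_{g}\times S^{2}$ by adding $14-g$ small trivial handles. Cap off the $d$ circles by disks in fibers away from these handles. The result represents $A$ and has the stated genus.
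\end{proof}

\begin{thebibliography}{99}
\bibitem{ba}
S. Baader, Scissor equivalence for torus links, Bull. London Math. Soc. 44 (2012) 1068--1078.
\bibitem{bh}
R. \.{I}. Baykur and K. Hayano, Multisections of Lefschetz fibrations and topology of symplectic $4$-manifolds, Geom. Topol. 20 (2016) 2335--2395.
\bibitem{bi}
P. Biran, A stability property of symplectic packing, Invent. Math. 136 (1999) 123--155.
\bibitem{bip}
D. Burago, S. Ivanov and L. Polterovich, Conjugation-invariant norms on groups of geometric origin, Adv. Stud. Pure Math. 52 (2008) 221--250.
\bibitem{dl}
J. G. Dorfmeister and Tian-Jun Li, The minimal genus problem, arXiv:2303.03257.
\bibitem{km}
P. B. Kronheimer and T. S. Mrowka, The genus of embedded surfaces in the projective plane, Math. Res. Lett. 1 (1994) 797--808.
\bibitem{l}
Bang-He Li, Representing nonnegative homology classes of $\CP\#n\CPb$ by minimal genus smooth embeddings, Trans. Amer. Math. Soc. 352 (2000) 4155--4169.
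\bibitem{ll1}
Bang-He Li and Tian-Jun Li, Minimal genus embeddings in $S^{2}$-bundles over surfaces, Math. Res. Lett. 4 (1997) 379--394.
\bibitem{ll2}
Bang-He Li and Tian-Jun Li, Symplectic genus, minimal genus and diffeomorphisms, Asian J. Math. 6 (2002) 123--144.
\bibitem{ll3}
Bang-He Li and Tian-Jun Li, Circle-sum and minimal genus surfaces in ruled $4$-manifolds, Proc. Amer. Math. Soc. 135 (2007) 3745--3753.
\bibitem{n}
R. Nakashima, Minimal genus problem for $T^{2}$-bundles over surfaces, arXiv:1902.05240.
\bibitem{r}
L. Rudolph, Braided surfaces and Seifert ribbons for closed braids, Comment. Math. Helv. 58 (1983) 1--37.
\end{thebibliography}
\end{document}
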